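\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oo}{\mathbb{O}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ui}{\imath}
\newcommand{\OO}{\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Compactness and growth of slice univalent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

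\begin{document}

\maketitle

\begin{abstract}
A slice regular function of a quaternionic or octonionic variable is slice univalent if it is injective on each complex slice. We prove that the normalized slice univalent functions on a slice domain form a compact family. This solves a problem posed by Neji. On the unit ball we obtain the uniform estimates $\log|f(x)|\leq C/(1-|x|)$ and $\log|a_n|\leq C\sqrt n$, and we construct a function that attains both orders of growth. Compactness is lost if a single slice is exempted from the hypothesis, or if the algebra is not a division algebra. The main tool is an estimate of Koebe type for holomorphic discs in projective space that omit a connected family of hyperplanes.
\end{abstract}


\section*{Introduction}

The classical theory of univalent functions starts from a qualitative fact: the injective holomorphic functions $f(z)=z+\sum_{n\geq2}a_nz^n$ on the unit disc form a compact family. The theorems of Koebe and de Branges~\cite{duren,debranges} give this fact its sharp form,
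\begin{equation}\label{classical}
|f(z)|\leq\frac{|z|}{(1-|z|)^2},\qquad |a_n|\leq n.
\end{equation}
In two complex variables compactness fails, as the maps $(z,w)\mapsto(z+tw^2,w)$ show.

Slice regular functions were introduced over the quaternions $\hh$ in~\cite{advances} and over the octonions $\oo$ in~\cite{rocky}. The theory was extended to real alternative $^*$-algebras in~\cite{perotti}. On the unit ball $\B$ of $\hh$ or $\oo$, these functions are the sums of the power series $\sum_nx^na_n$. The ball is a union of discs $\B\cap\cc_I$, called slices, one for each complex plane $\cc_I$ through the real axis. On each slice the function is a holomorphic curve in $\cc^2$ or $\cc^4$. The usual proofs of~\eqref{classical} use compositions of functions and the area of the omitted set, and neither tool carries over to this setting.

The literature on univalence has therefore concentrated on special classes. Gal, Gonz\'alez-Cervantes and Sabadini~\cite{ggs} treated functions with real coefficients and, more generally, functions that map one slice into its own plane. For the latter, Ren and Wang~\cite{renwang} proved the sharp growth, distortion and covering theorems. They also observed that such a function, if injective on the preserved slice, is injective on every slice~\cite[Remark 4.14]{renwang}. Xu and Ren~\cite{xuren} replaced the preserved slice with a starlikeness condition and again obtained the classical bounds.

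Let us call a slice regular function \emph{slice univalent} if it is injective on every slice. In his study of normal families, Neji~\cite[Open Problem 12.6]{neji} asks for optimal classes of slice univalent functions that are locally bounded, beyond those that preserve a slice. We give a complete answer: \emph{no restriction is needed other than a bound on $f$ and $f'$ at one real point}. In particular, the slice univalent functions with $f(0)=0$ and $f'(0)=1$ form a compact family. The quantitative form of this fact is very different from~\eqref{classical}. On the unit ball we prove that
\begin{equation}\label{new}
|f(x)|\leq|x|\exp\frac{C}{1-|x|},\qquad |a_n|\leq e^{C\sqrt n},
\end{equation}
with an absolute constant $C$, and that both estimates are sharp up to the value of $C$.

The proof works with the stem function $F$ of $f$, which takes values in the complexified algebra. The norm of the algebra extends to a complex quadratic form $Q$, and slice univalence means that
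\[
Q\big(F(z)-F(w)\big)\neq0\qquad\text{for } z\neq w.
\]
For fixed $w$, the left-hand side is a function of $z$ that lies in a vector space of dimension at most $6$ for $\hh$, and at most $10$ for $\oo$. This finite dimensionality replaces the area theorem. It yields polynomial estimates for the reciprocal of $f$ in the algebra of slice functions~\cite{algebra}. Returning from the reciprocal to $f$ requires division by a zero-free function, and this step produces the exponential in~\eqref{new}.

Section~\ref{sec:preliminaries} recalls the facts we need about the complexified algebra and about stem functions.

Section~\ref{sec:zerofree} belongs to one complex variable. Its main result, Theorem~\ref{connected}, bounds the differences between the logarithmic derivatives of a connected family of zero-free functions in terms of the dimension of their span.

In Section~\ref{sec:compactness} we apply this result on an arbitrary slice domain and solve Neji's problem (Theorem~\ref{compact}).

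Section~\ref{sec:ball} is devoted to the unit ball. Theorem~\ref{growth} contains~\eqref{new}, along with lower bounds for $|f|$ and $|f'|$. We derive a covering theorem and we show that every slice univalent function is a quotient of bounded functions. Theorem~\ref{sharp} then constructs a function that attains both orders of growth in~\eqref{new}.

Finally, Section~\ref{sec:hypotheses} shows that injectivity is needed on all slices without exception, and that $\cc,\hh,\oo$ are the only alternative $^*$-algebras over which compactness holds.

\tableofcontents


\section{Preliminaries}\label{sec:preliminaries}

\subsection{The complexified algebra}

{\bf Assumption (A).} \emph{Except in Proposition~\ref{algebras}, $A$ denotes either $\hh$ or $\oo$, and $d\in\{4,8\}$ is its real dimension.}

\vspace{.5em}

We write $x^c$ for the conjugate of $x\in A$, and $\langle x,y\rangle=\re(xy^c)$ and $|x|$ for the Euclidean scalar product and norm. The norm is multiplicative and, by Artin's theorem, any two elements generate an associative subalgebra. We set $\s=\{I\in A\,|\,I^2=-1\}$ and $\cc_I=\rr+I\rr$. For $I\in\s$ and $a\in A$, the vectors $a$ and $Ia$ are orthogonal and have the same length.

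The complexification of $A$ is $A_\cc=\{u_1+\ui u_2\,|\,u_1,u_2\in A\}$, where $\ui$ is a central imaginary unit. We identify $\cc$ with $\rr+\ui\rr$. For $u=u_1+\ui u_2$ we set
\[
u^c=u_1^c+\ui u_2^c,\qquad \overline u=u_1-\ui u_2,\qquad \Vert u\Vert^2=|u_1|^2+|u_2|^2.
\]
Let $B$ be the complex bilinear extension of the scalar product, and let
\[
Q(u)=B(u,u)=uu^c=|u_1|^2-|u_2|^2+2\ui\langle u_1,u_2\rangle.
\]
Then $|B(u,v)|\leq\Vert u\Vert\,\Vert v\Vert$ and $B(u^c,v^c)=B(u,v)$. Moreover, $Q(ua)=Q(u)|a|^2$ for all $a\in A$.

If $Q(u)\neq0$, then $u$ has the inverse $u^{-1}=u^c/Q(u)$, and $Q(u^{-1})=1/Q(u)$. If also $Q(v)\neq0$, expanding both sides gives
\begin{equation}\label{inversion}
Q(u^{-1}-v^{-1})=\frac{Q(u-v)}{Q(u)Q(v)}.
\end{equation}

The second part of the next lemma underlies the known relation between the zeros of a slice function and those of its normal function; see~\cite{perotti} and~\cite[\S4]{algebra}.

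\begin{lemma}\label{null}
Let $u=u_1+\ui u_2\in A_\cc$.
\begin{enumerate}
\item For all $I\in\s$, we have $|Q(u)|\leq\sqrt2\,\Vert u\Vert\,|u_1+Iu_2|$.
\item $Q(u)=0$ if, and only if, $u_1+Iu_2=0$ for some $I\in\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Bessel's inequality gives $\langle u_1,u_2\rangle^2+\langle u_1,Iu_2\rangle^2\leq|u_1|^2|u_2|^2$. Hence
\[
|Q(u)|^2=\Vert u\Vert^4-4|u_1|^2|u_2|^2+4\langle u_1,u_2\rangle^2
\leq\Vert u\Vert^4-4\langle u_1,Iu_2\rangle^2=|u_1+Iu_2|^2\,|u_1-Iu_2|^2.
\]
Since $|u_1-Iu_2|\leq\sqrt2\Vert u\Vert$, this proves point {\it 1} and one implication in point {\it 2}. Conversely, suppose $Q(u)=0$ and $u\neq0$. Then $u_1,u_2$ are orthogonal and have the same nonzero length. Thus $I=-u_1u_2^{-1}$ has norm $1$ and real part $0$, and $u_1+Iu_2=0$.
\end{proof}

\subsection{Slice regular functions}

{\bf Assumption (B).} \emph{$D$ is a connected open subset of $\cc$ that is invariant under complex conjugation and contains $0$. We set $\OO=\{\alpha+\beta I\,|\,\alpha+\ui\beta\in D,\ I\in\s\}$.}

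\vspace{.5em}

Up to real translations, these sets $\OO$ are all the axially symmetric slice domains. The unit ball $\B$ corresponds to the unit disc $D=\D$.

A \emph{stem function} is a map $F=F_1+\ui F_2:D\to A_\cc$ such that $F(\overline z)=\overline{F(z)}$. Following~\cite{perotti}, we say that $f:\OO\to A$ is \emph{slice regular} if there is a holomorphic stem function $F$ such that
\begin{equation}\label{induced}
f(\alpha+\beta I)=F_1(\alpha+\ui\beta)+IF_2(\alpha+\ui\beta)\qquad\text{for all }\alpha+\ui\beta\in D,\ I\in\s.
\end{equation}
In this case $F$ is unique and we write $f=\I(F)$. The slice derivative of $f$ is $f'=\I(F')$. For $x=\alpha+\beta I$ and $z=\alpha+\ui\beta$, the parallelogram law gives
\begin{equation}\label{norms}
|f(x)|^2+|f(x^c)|^2=2\Vert F(z)\Vert^2.
\end{equation}
Therefore local boundedness and locally uniform convergence can be tested either on $f$ or on $F$. On the unit ball, $f(x)=\sum_nx^na_n$ corresponds to $F(z)=\sum_nz^na_n$, with $a_n\in A$.

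The slice product is $\I(F)\cdot\I(G)=\I(FG)$. The function $\I(Q(F))$ is the \emph{normal function} of $f$. Away from its zeros, $f$ has a reciprocal for the slice product, namely $f^{-\bullet}=\I(F^c/Q(F))$; see~\cite[\S2]{algebra}.

\begin{definition}
A slice regular function $f$ on $\OO$ is \emph{slice univalent} if its restriction to $\OO\cap\cc_I$ is injective for all $I\in\s$. We denote by $\U(\OO)$ the set of slice univalent functions with $f(0)=0$ and $f'(0)=1$.
\end{definition}


\section{Zero-free holomorphic functions}\label{sec:zerofree}

\subsection{Connected families}

\begin{theorem}\label{connected}
Let $V$ be a complex vector space of holomorphic functions on $\D$, with $\dim V\leq m$. Let $\Gamma\subset V$ be a compact connected set whose elements have no zeros in $\D$. Then
\[
(1-|z|^2)\left|\frac{g'(z)}{g(z)}-\frac{h'(z)}{h(z)}\right|\leq L(m):=18\,m^2(m+1)
\]
for all $g,h\in\Gamma$ and all $z\in\D$.
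\end{theorem}

\begin{proof}
It suffices to prove the estimate for the dilated functions $g(\rho z)$ and to let $\rho\to1$. We may thus assume that the elements of $V$ are holomorphic near $\overline\D$ and that those of $\Gamma$ have no zeros in $\overline\D$. The left-hand side then has a maximum $c$ on $\Gamma\times\Gamma\times\overline\D$. Suppose $c>0$, so that the maximum is attained at a point of $\D$. The left-hand side is invariant under automorphisms of $\D$. Hence we may assume that
\[
\frac{g'(0)}{g(0)}-\frac{h'(0)}{h(0)}=c
\]
for some $g,h\in\Gamma$. Since $\Gamma$ is connected, there exist $g_0,\ldots,g_m\in\Gamma$ with
\[
\re\frac{g_j'(0)}{g_j(0)}=\re\frac{h'(0)}{h(0)}+\frac{jc}{m},\qquad j=0,\ldots,m.
\]

For $j<k$, let $p_{jk}=g_k'/g_k-g_j'/g_j$. By the definition of $c$, we have $|p_{jk}|\leq4c/3$ for $|z|\leq1/2$. Set $\delta=1/(8m)$. For real $x\in[-\delta,\delta]$, the Cauchy estimates give
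\[
|p_{jk}(x)-p_{jk}(0)|\leq\frac{4c}{3}\,\frac{2|x|}{1-2|x|}\leq4c\delta=\frac{c}{2m}.
\]
Since $\re p_{jk}(0)=(k-j)c/m$, it follows that
\begin{equation}\label{slopes}
\re p_{jk}(x)\geq\frac{(k-j)c}{2m}\qquad\text{for }x\in[-\delta,\delta].
\end{equation}

The $m+1$ functions $g_j$ are linearly dependent. Thus
\begin{equation}\label{relation}
\sum_{j\in S}\lambda_jg_j=0
\end{equation}
for a nonempty set $S\subseteq\{0,\ldots,m\}$ and nonzero constants $\lambda_j$. For $j\in S$ and $x\in[-\delta,\delta]$, let $u_j(x)=\log|\lambda_jg_j(x)|$. If $j<k$, then $(u_k-u_j)'=\re p_{jk}>0$. Therefore each set $\{x\,|\,u_j(x)=\max_ku_k(x)\}$ is a closed interval, possibly empty. These intervals cover $[-\delta,\delta]$, so one of them has length at least $2\delta/(m+1)$. Let $j$ be its index and $x_0$ its midpoint.

We integrate~\eqref{slopes} between $x_0$ and the right endpoint if $k>j$, and between the left endpoint and $x_0$ if $k<j$. In both cases we obtain
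\[
u_k(x_0)-u_j(x_0)\leq-|k-j|\,\tau,\qquad\text{where }\tau=\frac{c}{2m}\,\frac{\delta}{m+1}=\frac{c}{16m^2(m+1)}.
\]
Evaluating~\eqref{relation} at $x_0$ now gives
\[
1\leq\sum_{k\in S\setminus\{j\}}e^{-|k-j|\tau}<\frac{2}{e^\tau-1}.
\]
Hence $\tau<\log3$. Since $16\log3<18$, we conclude that $c<L(m)$.
\end{proof}

\begin{remark}
A basis of $V$ defines a holomorphic map from $\D$ to a projective space, and $\Gamma$ is a connected family of omitted hyperplanes. For $m=2$, Theorem~\ref{connected} is Koebe's estimate for a function that omits a continuum, with a non-optimal constant. For finitely many hyperplanes in general position there are theorems of Landau type, with constants that depend on the configuration; see~\cite{cherry} and its references. Here no general position is assumed and the constant depends only on $m$. Passing to a point of maximal invariant derivative is the device of Bloch and Brody~\cite{brody}.
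\end{remark}

\subsection{Lower bounds}

The next lemma is a special case of results of Hayman and Korenblum~\cite{hk} on harmonic functions with a radial majorant. We include a short proof.

\begin{lemma}\label{lower}
Let $\nu$ be holomorphic and zero-free on $\D$, with $\nu(0)=1$. Suppose that $|\nu(z)|\leq C_1(1-|z|)^{-\gamma}$ for some $\gamma\geq0$, and set $C_2=6^\gamma C_1$. Then
\[
|\nu(z)|\geq\exp\left(-\frac{6\log C_2}{1-|z|}\right)\qquad\text{for all }z\in\D.
\]
\end{lemma}

\begin{proof}
After a rotation, we may assume $z=r\in[0,1)$. The disc $\Delta$ with center $1/4$ and radius $3/4$ is defined by the inequality $|1-\zeta|^2<3(1-|\zeta|^2)$. Hence $|1-\zeta|^2<6(1-|\zeta|)$ on $\Delta$, and the harmonic function
\[
v(\zeta)=\log C_2-2\gamma\log|1-\zeta|-\log|\nu(\zeta)|
\]
is nonnegative there. Harnack's inequality in $\Delta$ gives $v(1/4)\leq2v(0)$ and $v(r)\leq3v(1/4)/(1-r)$. Since $v(0)=\log C_2\geq0$, we get $-\log|\nu(r)|\leq v(r)\leq6\log C_2/(1-r)$.
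\end{proof}


\section{Compactness on slice domains}\label{sec:compactness}

\subsection{The two-point function}

For a holomorphic map $F$ on $D$, we denote by $[F](z,w)$ the quotient $(F(z)-F(w))/(z-w)$, extended to the diagonal as $F'(z)$. It is holomorphic on $D\times D$. With a slice regular function $f=\I(F)$ we associate the symmetric holomorphic function
\[
K(z,w)=Q\big([F](z,w)\big).
\]

\begin{lemma}\label{criterion}
The following conditions are equivalent:
\begin{enumerate}
\item $f$ is slice univalent;
\item $Q(F(z)-F(w))\neq0$ for all distinct $z,w\in D$;
\item $K$ has no zeros in $D\times D$.
\end{enumerate}
In particular, a slice univalent function has $f'(0)\neq0$.
\end{lemma}

\begin{proof}
Write $F(z)-F(w)=u_1+\ui u_2$. By~\eqref{induced}, $u_1+Iu_2$ is the difference between the values of $f$ at the two points of $\cc_I$ that correspond to $z$ and $w$. Thus {\it 1} and {\it 2} are equivalent by Lemma~\ref{null}. Clearly, {\it 3} implies {\it 2}.

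Assume {\it 2}. Then the zeros of $K$ lie on the diagonal. For real $t$ we have $K(t,t)=|F'(t)|^2$, and $F$ is not constant, so $K$ does not vanish identically on the diagonal. Hence the zeros of $K$ are isolated. A holomorphic function of two variables has no isolated zeros, which proves {\it 3}. Finally, $|f'(0)|^2=K(0,0)$.
\end{proof}

For $f\in\U(\OO)$ we have $K(0,0)=1$. We set
\[
E(z,w)=\frac{K(z,w)}{K(z,0)K(0,w)},\qquad
k(z)=\inf_\gamma\int_\gamma\frac{|d\zeta|}{\dist(\zeta,\partial D)},\qquad M=L(d+2)+4.
\]
The infimum is taken over the piecewise smooth paths $\gamma$ from $0$ to $z$ in $D$, and $k\equiv0$ if $D=\cc$. The function $k$ is locally bounded. If $D=\D$, then $k(z)\leq-\log(1-|z|)$.

The next estimate plays the role of Goluzin's two-point inequalities in the classical theory~\cite[Chapter 4]{duren}. Its right-hand side does not depend on $w$.

\begin{proposition}\label{twopoint}
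For all $f\in\U(\OO)$ and all $z,w\in D$,
\[
\big|\log|E(z,w)|\big|\leq Mk(z).
\]
\end{proposition}

\begin{proof}
Fix $z_0\in D$ and $0<\rho<\dist(z_0,\partial D)$. Let $\Delta$ be the open disc with center $z_0$ and radius $\rho$. For $w\in D$, consider the function
\[
g_w(z)=Q(F(z)-F(w))=Q(F(z))-2B(F(z),F(w))+Q(F(w)).
\]
It belongs to the space $V$ spanned by $1$, by $Q(F)$ and by the $d$ complex components of $F$. The map $w\mapsto g_w$ is continuous and $\dim V\leq d+2$. If $w\in D\setminus\Delta$, then $g_w$ has no zeros in $\Delta$, by Lemma~\ref{criterion}.

Any two points $w,w'\in D\setminus\Delta$ are joined by a path in $D\setminus\Delta$: take a path in $D$ and, if necessary, replace part of it with an arc of $\partial\Delta$. We apply Theorem~\ref{connected}, rescaled to $\Delta$, to the functions attached to the points of this path. The result is
\[
\left|\frac{g_w'(z_0)}{g_w(z_0)}-\frac{g_{w'}'(z_0)}{g_{w'}(z_0)}\right|\leq\frac{L(d+2)}{\rho}.
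\]
The function $\sigma(w)=\partial_zK(z_0,w)/K(z_0,w)$ is holomorphic on $D$. Since $g_w(z)=(z-w)^2K(z,w)$, for $w\neq z_0$ we have
\[
\sigma(w)=\frac{g_w'(z_0)}{g_w(z_0)}-\frac{2}{z_0-w}.
\]
Therefore $|\sigma(w)-\sigma(w')|\leq M/\rho$ for all $w,w'\in D\setminus\Delta$. The maximum principle, applied first in $w$ and then in $w'$, extends this inequality to all $w,w'\in D$. Taking $w'=0$ and letting $\rho\to\dist(z_0,\partial D)$, we find
\[
\left|\frac{\partial_zE(z_0,w)}{E(z_0,w)}\right|=|\sigma(w)-\sigma(0)|\leq\frac{M}{\dist(z_0,\partial D)}.
\]
Since $E(0,w)=1$, the statement follows by integration along paths from $0$ to $z$.
\end{proof}

\subsection{The reciprocal}

Let $f=\I(F)\in\U(\OO)$. Since $Q(F(z))=z^2K(z,0)$ vanishes only at $0$, the reciprocal $f^{-\bullet}$ is defined on $\OO\setminus\{0\}$. Its stem function $G=F^c/Q(F)$ has the form
\[
G(z)=\frac1z+b+H(z),
\]
where $b\in A$ and $H$ is a holomorphic stem function on $D$ with $H(0)=0$. We set
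\[
P(z)=zG(z)=1+zb+zH(z),\qquad \nu(z)=Q(P(z))=\frac1{K(z,0)}.
\]
Then $\nu$ has no zeros in $D$, $\nu(0)=1$ and
\begin{equation}\label{recover}
F(z)=\frac{zP(z)^c}{\nu(z)}.
\end{equation}
Moreover, by~\eqref{inversion},
\begin{equation}\label{EG}
Q\big(G(z)-G(w)\big)=\left(\frac1z-\frac1w\right)^2E(z,w)\qquad\text{for }z,w\in D\setminus\{0\}.
\end{equation}

The form $Q$ is isotropic on $A_\cc$, so an estimate for $Q(G(z)-G(w))$ does not in general control $G(z)-G(w)$. It does when $w=\overline z$, because $G$ is a stem function.

\begin{proposition}\label{reciprocal}
The functions $P$ associated with the elements of $\U(\OO)$ form a locally bounded family on $D$. If $\OO=\B$, there is a constant $C$, depending only on $A$, such that
\begin{equation}\label{Pbound}
\Vert P(z)\Vert\leq C(1-|z|)^{-M/2}\qquad\text{for all }z\in\D.
\end{equation}
\end{proposition}

\begin{proof}
All bounds in this proof are independent of $f$. Write $G=G_1+\ui G_2$ and $H=H_1+\ui H_2$. Since $G(z)-G(\overline z)=2\ui G_2(z)$, formula~\eqref{EG} with $w=\overline z$ reads
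\[
|G_2(z)|^2=\left(\im\frac1z\right)^2E(z,\overline z).
\]
By Proposition~\ref{twopoint}, it follows that
\[
|H_2(z)|\leq|G_2(z)|+\frac1{|z|}\leq\frac{2}{|z|}\,e^{Mk(z)/2}\qquad\text{for }z\neq0.
\]
The map $H_2$ is harmonic on $D$, so the maximum principle bounds it near $0$ as well. Its components are the imaginary parts of the components of $H$. Hence the gradient estimate for harmonic functions bounds $H'$ locally on $D$. Since $H(0)=0$ and $D$ is connected, $H$ is locally bounded too.

If $D=\D$, these steps give in turn
\[
|H_2(z)|\leq C(1-|z|)^{-M/2},\quad \Vert H'(z)\Vert\leq C(1-|z|)^{-M/2-1},\quad \Vert H(z)\Vert\leq C(1-|z|)^{-M/2},
\]
where the value of $C$ may change from one inequality to the next.

It remains to bound $b$. Fix $r_0,C_0>0$ such that the disc $|z|\leq r_0$ lies in $D$ and $\Vert H\Vert\leq C_0$ on it. Suppose $|b|>2/r_0$. We have
\[
\nu(z)=Q(1+zb)+2zB(1+zb,H(z))+z^2Q(H(z)).
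\]
The first term is $1+2z\re b+z^2|b|^2=(1+\lambda z)(1+\overline\lambda z)$, for some $\lambda\in\cc$ with $|\lambda|=|b|$. It has two zeros inside the circle $|z|=2/|b|$ and modulus at least $1$ on that circle. There, the sum of the other two terms has modulus at most $12C_0/|b|+4C_0^2/|b|^2$. If this number were less than $1$, then $\nu$ would have a zero by Rouch\'e's theorem. Therefore $|b|\leq\max\{2/r_0,13C_0\}$.
\end{proof}

We can now prove the first main result. Its last step, the use of the theorems of Montel and Hurwitz on the reciprocal, is also the method of~\cite[Theorem 9.11]{neji} for functions that omit a ball.

\begin{theorem}\label{compact}
The class $\U(\OO)$ is compact for the topology of locally uniform convergence. Moreover, a family $\mathcal F$ of slice univalent functions on $\OO$ is locally bounded if, and only if,
\[
\sup_{f\in\mathcal F}\big(|f(0)|+|f'(0)|\big)<\infty.
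\]
\end{theorem}

\begin{proof}
Let $f_n=\I(F_n)$ be a sequence in $\U(\OO)$, with associated functions $P_n,\nu_n,K_n$. By Proposition~\ref{reciprocal} and Montel's theorem, a subsequence of $P_n$ converges locally uniformly to a stem function $P$, with $P(0)=1$. Along this subsequence, the zero-free functions $\nu_n$ converge to $\nu=Q(P)$. Since $\nu(0)=1$, Hurwitz's theorem shows that $\nu$ is zero-free. By~\eqref{recover}, $F_n$ converges locally uniformly to $F=zP^c/\nu$, which has $F(0)=0$ and $F'(0)=1$.

The zero-free functions $K_n$ then converge locally uniformly on $D\times D$ to $K=Q([F])$, and $K(0,0)=1$. By Hurwitz's theorem in two variables, $K$ is zero-free. Thus $\I(F)\in\U(\OO)$ by Lemma~\ref{criterion}, and $\U(\OO)$ is compact.

Now let $f=\I(F)$ be any slice univalent function and let $a=f'(0)\neq0$. The stem function $\widetilde F=(F-F(0))a^{-1}$ has $Q([\widetilde F])=|a|^{-2}Q([F])$. By Lemma~\ref{criterion}, it induces an element of $\U(\OO)$. Since
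\[
\Vert F\Vert\leq|f(0)|+|a|\,\Vert\widetilde F\Vert,
\]
the stated condition implies local boundedness. The converse follows from the Cauchy estimates.
\end{proof}

\begin{corollary}\label{entire}
Every slice univalent function on the whole algebra $A$ is of the form $f(x)=a_0+xa_1$.
\end{corollary}

\begin{proof}
As in the previous proof, we may assume that $f(x)=x+\sum_{n\geq2}x^na_n$. For all $R>0$, the function $f(Rx)/R$ belongs to $\U(\B)$. Its $n$-th coefficient $R^{n-1}a_n$ is therefore bounded as $R\to\infty$, whence $a_n=0$ for $n\geq2$.
\end{proof}


\section{Growth on the unit ball}\label{sec:ball}

\subsection{Growth, distortion and covering}

\begin{theorem}\label{growth}
There are constants $C,\gamma>0$, depending only on $A$, with the following property. For all $f(x)=x+\sum_{n\geq2}x^na_n$ in $\U(\B)$, all $x\in\B$ and all $n\geq2$,
\begin{align}
C^{-1}|x|(1-|x|)^\gamma&\leq|f(x)|\leq|x|\exp\frac{C}{1-|x|},\label{growthf}\\
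C^{-1}(1-|x|)^\gamma&\leq|f'(x)|\leq\exp\frac{C}{1-|x|},\label{growthder}
\end{align}
and $|a_n|\leq e^{C\sqrt n}$.
\end{theorem}

\begin{proof}
We let $C$ denote constants that depend only on $A$. We write $x=\alpha+\beta I$ and $z=\alpha+\ui\beta$, so that $|x|=|z|$.

By~\eqref{Pbound}, we have $|\nu(z)|\leq\Vert P(z)\Vert^2\leq C(1-|z|)^{-M}$. Lemma~\ref{lower} then gives $1/|\nu(z)|\leq\exp(C/(1-|z|))$. Hence, by~\eqref{recover},
\[
\Vert F(z)\Vert\leq|z|\exp\frac{C}{1-|z|}.
\]
Together with~\eqref{norms}, this proves the upper bound in~\eqref{growthf}. The Cauchy estimate on the disc with center $z$ and radius $(1-|z|)/2$ proves the upper bound in~\eqref{growthder}. Furthermore, $|a_n|\leq r^{-n}\exp(C/(1-r))$ for all $r\in(0,1)$. For $r=1-1/(2\sqrt n)$ we have $r^{-n}\leq e^{\sqrt n}$, and the bound on $a_n$ follows.

For the lower bounds we use point {\it 1} of Lemma~\ref{null}. Since $Q(F)=z^2/\nu$ and $\Vert F\Vert=|z|\,\Vert P\Vert/|\nu|$, for $x\neq0$ we get
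\[
|f(x)|\geq\frac{|Q(F(z))|}{\sqrt2\,\Vert F(z)\Vert}=\frac{|z|}{\sqrt2\,\Vert P(z)\Vert}\geq C^{-1}|x|(1-|x|)^{M/2}.
\]
Next, $Q(F'(z))=K(z,z)=E(z,z)/\nu(z)^2$, and $|E(z,z)|\geq(1-|z|)^M$ by Proposition~\ref{twopoint}. On the other hand, $\nu^2F'=\nu\,(zP^c)'-\nu'zP^c$. By~\eqref{Pbound} and the Cauchy estimates, this function has norm at most $C(1-|z|)^{-3M/2-1}$. Therefore
\[
|f'(x)|\geq\frac{|E(z,z)|}{\sqrt2\,\Vert\nu(z)^2F'(z)\Vert}\geq C^{-1}(1-|x|)^{5M/2+1}.
\]
We may take $\gamma=5M/2+1$.
\end{proof}

\begin{corollary}\label{covering}
There exists $\rho\in(0,1)$, depending only on $A$, such that every $f\in\U(\B)$ is injective on the ball $|x|\leq\rho$ and its image contains the ball $|y|\leq\rho/2$.
\end{corollary}

\begin{proof}
Choose $\rho$ such that $\sum_{n\geq2}n\rho^{n-1}e^{C\sqrt n}\leq1/2$. For $|x_1|,|x_2|\leq\rho$, Artin's theorem gives $|x_1^n-x_2^n|\leq n\rho^{n-1}|x_1-x_2|$. Hence $f(x)-x$ has Lipschitz constant at most $1/2$ on the ball $|x|\leq\rho$, and $f$ is injective there. If $|y|\leq\rho/2$, then $x\mapsto y-(f(x)-x)$ is a contraction of this ball into itself. Its fixed point solves $f(x)=y$.
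\end{proof}

For an individual function, the estimate~\eqref{Pbound} can be improved.

\begin{proposition}\label{boundedtype}
For each $f\in\U(\B)$, the function $P$ is bounded on $\D$. Consequently, $f=h^{-\bullet}\cdot g$, where $g,h$ are bounded slice regular functions on $\B$ and $h$ has real coefficients and no zeros.
\end{proposition}

\begin{proof}
Fix $t\in(0,1)$. Since $E$ is symmetric, Proposition~\ref{twopoint} gives $|E(z,t)|\leq(1-t)^{-M}$ for all $z\in\D$. By~\eqref{EG}, the function $Q(G(z)-G(t))$ is bounded on the annulus $1/2\leq|z|<1$. Subtracting two such functions, we see that $B(G(z),G(t)-G(t'))$ is bounded on the annulus for all fixed $t,t'\in(0,1)$.

Let $W\subseteq A$ be the real span of the vectors $G(t)-G(t')$. Then $B(G(z),a)$ is bounded on the annulus for each $a\in W$. If $a\in A$ is orthogonal to $W$, then $B(G(z),a)$ is constant on $(0,1)$, hence on $\D\setminus\{0\}$. Thus all components of $G$ are bounded on the annulus, and $P=zG$ is bounded on $\D$. By~\eqref{recover}, we may take $g=\I(zP^c)$ and $h=\I(\nu)$.
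\end{proof}

\subsection{A function of maximal growth}

In the complex case the reciprocal of $f$ stays at a polynomial distance from $0$. Here $\nu=Q(P)$ can be exponentially small while $P$ stays away from $0$. We exploit this by inserting a singular inner factor at a double boundary zero of $\nu$.

\begin{theorem}\label{sharp}
There exist $f(x)=x+\sum_{n\geq2}x^na_n$ in $\U(\B)$ and $c>0$ such that
\[
|a_n|\geq e^{c\sqrt n},\qquad \max_{|x|\leq r}|f(x)|\geq\exp\frac{c}{1-r},\qquad \max_{|x|\leq r}|f'(x)|\geq\exp\frac{c}{1-r}
\]
for all sufficiently large $n$ and all $r<1$ sufficiently close to $1$.
\end{theorem}

\begin{proof}
\emph{Step 1: auxiliary functions.} Let $\psi(z)=z/(2+z^2)$. On $\overline\D$ we have $|\psi|\leq1$, with equality only at $z=\pm\ui$, where $\psi^2=-1$. Therefore
\begin{equation}\label{psi}
1+\psi(z)^2\psi(w)^2\neq0\qquad\text{for all }z,w\in\overline\D.
\end{equation}
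Indeed, if the product had modulus $1$, it would equal $(-1)^2=1$. We also record that
\begin{equation}\label{psiformulas}
1+\psi^2=\frac{(1+z^2)(4+z^2)}{(2+z^2)^2},\qquad zw\,[1/\psi]=-(2-zw),\qquad zw\,[\psi]=(2-zw)\psi(z)\psi(w).
\end{equation}
For $0<\varepsilon<1$ and $z\in\D$, set
\[
s(z)=\exp\frac{2\varepsilon z^2}{1+z^2},\qquad T=(1+z^2)^2(s-1),\qquad R=(1+\psi^2)^2(s-1).
\]
The exponent has real part less than $\varepsilon$ on $\D$. Hence $|s|\leq e^\varepsilon$ and $|s-1|\leq2\varepsilon e^\varepsilon/|1+z^2|$. Since $T'=4z(1+z^2)(s-1)+4\varepsilon zs$, we obtain
\[
|T|\leq4\varepsilon e^\varepsilon,\qquad|T'|\leq12\varepsilon e^\varepsilon.
\]
By~\eqref{psiformulas}, $R$ is the product of $T$ and a fixed rational function without poles in $\overline\D$. Thus $R$ and $R'$ tend to $0$ uniformly on $\D$ as $\varepsilon\to0$. Moreover, $R(z)=O(z^2)$ at $0$. For small $\varepsilon$, the principal square root therefore defines a holomorphic function
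\[
\eta=\frac{\sqrt{1+R}-1}{\psi}
\]
on $\D$, which is real on the real axis. As $\varepsilon\to0$, the derivative $\eta'$ tends to $0$ uniformly for $1/2\leq|z|<1$, hence on $\D$ by the maximum principle. Since $\D$ is convex, $[\eta]\to0$ uniformly on $\D\times\D$.

\emph{Step 2: the function.} Choose orthogonal $I,J\in\s$ and define
\[
G=\frac1\psi+\eta+\sqrt2\,I+\psi J=\frac{\sqrt{1+R}}{\psi}+\sqrt2\,I+\psi J.
\]
Then
\[
Q(G)=\frac{1+R+2\psi^2+\psi^4}{\psi^2}=\frac{(1+\psi^2)^2s}{\psi^2},
\]
which has no zeros in $\D\setminus\{0\}$. Set
\begin{equation}\label{example}
F=2G^{-1}=\frac{2\big(\psi\sqrt{1+R}-\sqrt2\,\psi^2I-\psi^3J\big)}{(1+\psi^2)^2s}.
\end{equation}
This is a holomorphic stem function on $\D$, with $F(0)=0$ and $F'(0)=2\psi'(0)=1$. Let $f=\I(F)$.

\emph{Step 3: slice univalence.} For distinct $z,w\in\D\setminus\{0\}$, formulas~\eqref{psiformulas} give
\[
\frac{z^2w^2}{(z-w)^2}\,Q\big(G(z)-G(w)\big)=\big(2-zw-zw[\eta](z,w)\big)^2+(2-zw)^2\psi(z)^2\psi(w)^2.
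\]
As $\varepsilon\to0$, the right-hand side converges uniformly to $(2-zw)^2(1+\psi(z)^2\psi(w)^2)$. By~\eqref{psi}, this limit is bounded away from $0$ on the compact set $\overline\D\times\overline\D$. We fix $\varepsilon$ so small that the right-hand side has no zeros.

By~\eqref{inversion}, $Q(F(z)-F(w))\neq0$ for distinct nonzero $z,w$. Also, $Q(F(z)-F(0))=4/Q(G(z))\neq0$ for $z\neq0$. Hence $f\in\U(\B)$ by Lemma~\ref{criterion}.

\emph{Step 4: growth.} Put $y=-z^2$ and
\[
\varphi(y)=\frac{2-y}{(1-y)(4-y)}=\frac{1/3}{1-y}+\frac{2/3}{4-y},\qquad
\theta(y)=\exp\frac{2\varepsilon y}{1-y}=\sum_{m\geq0}c_my^m.
\]
By~\eqref{psiformulas} and~\eqref{example}, the components of $F$ along $I$ and $J$ are, respectively,
\[
-2\sqrt2\,z^2\varphi(y)^2\,\theta(y)\qquad\text{and}\qquad-2z^3\,\frac{\varphi(y)}{(1-y)(4-y)}\,\theta(y).
\]
The functions $\theta$, $\varphi$ and $1/((1-y)(4-y))$ have nonnegative Taylor coefficients in $y$, and $\varphi(0)=1/2$. It follows that
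\[
|a_{2m+2}|\geq\frac{c_m}{\sqrt2},\qquad|a_{2m+3}|\geq\frac{c_m}{4}.
\]
For $1\leq\ell\leq m$, the term of order $\ell$ in the exponential series gives
\[
c_m\geq\binom{m-1}{\ell-1}\frac{(2\varepsilon)^\ell}{\ell!}\geq\frac1m\left(\frac{2\varepsilon m}{\ell^2}\right)^\ell.
\]
For large $m$ we choose $\ell=\lfloor\sqrt{\varepsilon m}\rfloor$ and obtain $c_m\geq2^\ell/m$. This proves the estimate for $a_n$.

At $z=\ui r$ we have $y=r^2$. By~\eqref{norms}, the component along $I$ gives
\[
\max_{|x|=r}|f(x)|\geq\Vert F(\ui r)\Vert\geq\frac{r^2}{\sqrt2}\exp\frac{2\varepsilon r^2}{1-r^2},
\]
which proves the estimate for $f$. The one for $f'$ follows, because integration along radii gives $\max_{|x|\leq r}|f(x)|\leq\max_{|x|\leq r}|f'(x)|$.
\end{proof}

Theorems~\ref{growth} and~\ref{sharp} together determine the order of magnitude in the coefficient problem and in the growth problem.

\begin{corollary}\label{orders}
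As $n\to\infty$ and as $r\to1$, respectively,
\[
\log\max_{f\in\U(\B)}|a_n|\asymp\sqrt n,\qquad\log\max_{f\in\U(\B)}\,\max_{|x|\leq r}|f(x)|\asymp\frac1{1-r}.
\]
In particular, the coefficients of slice univalent functions satisfy no polynomial bound.
\end{corollary}


\section{Necessity of the hypotheses}\label{sec:hypotheses}

\subsection{One exceptional slice}

Theorem~\ref{compact} and Corollary~\ref{entire} both fail if injectivity is waived on a single slice.

\begin{proposition}\label{oneslice}
Fix $I\in\s$. For $t>0$, let $\lambda=t(1+I)$ and
\[
f_t(x)=\sum_{n\geq1}x^n\,\frac{\lambda^{n-1}}{n!}.
\]
Then $f_t(0)=0$, $f_t'(0)=1$, and $f_t$ is injective on $\cc_J$ for all $J\in\s\setminus\{\pm I\}$. The family $\{f_t\}_{t>0}$ is not bounded in any neighborhood of $0$.
\end{proposition}

\begin{proof}
The second coefficient $\lambda/2$ is unbounded, which proves the last statement. The stem function $F$ of $f_t$ takes values in the commutative algebra $\cc_I+\ui\cc_I$.

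Suppose that $f_t$ has the same value at two points of $\cc_J$, with $J\neq\pm I$. Let $z,w\in\cc$ be the corresponding complex numbers and write $F(z)-F(w)=u_1+\ui u_2$. Then $u_1,u_2\in\cc_I$ and $u_1+Ju_2=0$. If $u_2\neq0$, then $J=-u_1u_2^{-1}\in\cc_I$, which is excluded. Hence $F(z)=F(w)$.

We apply the two complex algebra homomorphisms $\cc_I+\ui\cc_I\to\cc$ that send $I$ to $\pm\ui$. With $\lambda_\pm=t(1\pm\ui)$, we get $e^{\lambda_\pm z}=e^{\lambda_\pm w}$. Thus both $\lambda_+(z-w)$ and $\lambda_-(z-w)$ belong to $2\pi\ui\zz$. Since $\lambda_+/\lambda_-$ is not real, $z=w$.
\end{proof}

\subsection{Other algebras}

Let $A$ be any finite-dimensional real alternative $^*$-algebra with unit, and suppose that the set $\s_A=\{J\in A\,|\,J^c=-J,\ J^2=-1\}$ is not empty. Slice regular functions are defined as in~\eqref{induced} on subsets of the quadratic cone $\bigcup_{J\in\s_A}\cc_J$; see~\cite{perotti,algebra}. The definitions of $\OO$ and $\U(\OO)$ carry over, with $\s_A$ in place of $\s$.

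\begin{proposition}\label{algebras}
The class $\U(\OO)$ is locally bounded if, and only if, $A$ is isomorphic to $\cc$, $\hh$ or $\oo$ with its usual conjugation.
\end{proposition}

\begin{proof}
Sufficiency is classical for $\cc$, and it is Theorem~\ref{compact} for $\hh$ and $\oo$.

Suppose that $A$ is none of these algebras. Then the quadratic cone is a proper subset of $A$. Otherwise every nonzero element would be invertible and $J^c=-J$ would determine the conjugation, so that the theorems of Frobenius and Zorn would put $A$ in the list. Choose $a$ outside the quadratic cone and, for $t>0$, set $f_t(x)=x+x^2ta$.

If $f_t(x)=f_t(y)$ for distinct $x,y\in\cc_J$, then $(x^2-y^2)ta=y-x\neq0$. By Artin's theorem, $a=t^{-1}(x^2-y^2)^{-1}(y-x)\in\cc_J$, a contradiction. Hence $f_t\in\U(\OO)$ for all $t>0$. These functions are unbounded at every nonzero real point of $\OO$.
\end{proof}


\section*{Concluding remarks}

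Injectivity on slices is enough for the qualitative part of Koebe's theory over $\hh$ and $\oo$: compactness, a covering theorem and the rigidity of entire functions. The quantitative part changes. The reciprocal of a slice univalent function and the lower bounds behave polynomially, as in the complex case, while the function itself can grow as fast as any function of bounded type.

We have determined orders of growth, not best constants. The constants in our proofs can be made explicit but are large, and we do not know the optimal dependence on $m$ in Theorem~\ref{connected}. The function of Theorem~\ref{sharp} is only shown to be injective on slices, so it does not decide the Bieberbach problem for functions that are injective on the whole ball.


\end{document}
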